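\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fi}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ca}{c\`adl\`ag}
\newcommand{\tr}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the decomposition of\\ infinitely divisible semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Basse-O'Connor and Rosi\'nski [2016, \emph{Probab.\ Theory Related Fields~164}] describes the semimartingales that are integrals of a deterministic kernel against an infinitely divisible random measure. Each of them is the sum of a process with independent increments, determined by the diagonal of the kernel, and a predictable process of finite variation. We give a short proof of this theorem in its full generality. The proof consists of two estimates of characteristic functions and textbook martingale theory. It needs no series representations, no analysis of jumps and no martingale representation theorem. Gaussian and Poissonian noise are treated together, without appeal to Stricker's theorem.
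\end{abstract}

\section{Introduction}

A \ca\ adapted process $X=(X_t)_{t\ge0}$ is a semimartingale if $X-X_0$ is the sum of a local martingale and an adapted process of finite variation. If the second summand can be taken predictable, then $X$ is called special, and the resulting unique decomposition is called canonical; see Jacod and Shiryaev \cite{JS}. In this paper we consider semimartingales of the form
\[
X_t=\int_{(-\infty,t]\times V}\phi(t,u)\,\Lambda(du),
\]
where $\phi$ is deterministic and $\Lambda$ is an infinitely divisible random measure which generates the filtration.

The Gaussian theory rests on the theorem of Stricker \cite{Stricker} that the canonical decomposition of a Gaussian semimartingale is again Gaussian. Knight \cite{Knight} characterized the Brownian moving averages that are semimartingales, and Basse \cite{Basse} dealt with general Gaussian random measures. Moving averages of L\'evy processes were studied by Basse and Pedersen \cite{BP}. The general result is due to Basse-O'Connor and Rosi\'nski \cite[Theorem~3.1]{BR}, with an earlier version in \cite{BR0}. It says that if $X$ is a semimartingale, then
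\[
M_t=\int_{(0,t]\times V}\phi(s,(s,v))\,\Lambda(ds,dv)
\]
exists and $A=X-X_0-M$ is predictable and of finite variation. We restate it as Theorem~\ref{main}.

The proof in \cite{BR}, the only one we know of in this generality, splits $\Lambda$ into two parts. The Gaussian part is covered by \cite{Basse}, and so by Stricker's theorem. The Poissonian part is expanded in a random series, which converges uniformly by an It\^o--Nisio theorem for the Skorohod space \cite{BR-IN}. From this series the jumps of $X$ are computed, and an integrability theorem for Rademacher series gives the existence of $M$. The martingale part of $X$, with large jumps removed, is then identified by means of the martingale representation property, separately at totally inaccessible times and at fixed discontinuities.

Our proof replaces all of this by two observations.
\begin{enumerate}[(1)]
\item The sums $\sum_j\theta_j(X_{t_j}-X_{t_{j-1}})$ with small deterministic $\theta_j$ are uniformly small in probability. Averaging their L\'evy--Khintchine exponents over $(\theta_j)$ shows that $M$ exists.
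\item The kernel of $A$ vanishes on the diagonal. An explicit covariance formula then shows that the martingale part of the bounded semimartingale $e^{i\theta A}$ is orthogonal to every $\exp(i\int f\,d\Lambda)$, and hence is zero.
\end{enumerate}

Several ingredients have precedents. Recognizing a finite variation part by its vanishing covariation with martingales is the idea behind Meyer's natural processes, extended by Graversen and Rao \cite{GR}. Closest to (2) is the work of Errami and Russo \cite{ER} and of Coquet, Jakubowski, M\'emin and S{\l}omi\'nski \cite[Section~4]{CJMS}. They show, under regularity conditions on $G$, that $\int_0^tG(t,s)\,dL_s$ is a weak Dirichlet process with martingale part $\int_0^tG(s,s)\,dL_s$; in \cite{CJMS}, $L$ is a quasi-left-continuous square integrable martingale. The averaging in (1) is a multivariate form of the classical truncation inequality for characteristic functions. It does the work of the random signs in Step~3 of the proof in \cite{BR}.

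Section~\ref{prelim} fixes the notation and lists the results we quote. The theorem is stated and proved in Section~\ref{sec-main}. A standard fact on path regularity is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{prelim}

We work on a complete probability space. Let $V$ be a countably generated measurable space, let $V_n\uparrow V$ be measurable sets, and put $U=\R\times V$. Points of $U$ are written $u=(s,v)$. Let $\mathscr S$ consist of the measurable subsets of the sets $[-n,n]\times V_n$, and let $\Lambda=(\Lambda(C))_{C\in\mathscr S}$ be an independently scattered infinitely divisible random measure. Thus $\E e^{ix\Lambda(C)}=\exp\int_Ck(x,u)\,\kappa(du)$, where
\[
k(x,u)=ixb(u)-\tfrac12x^2\sigma^2(u)+\int_\R\big(e^{ixy}-1-ix\tr{y}\big)\,\rho_u(dy).
\]
Here $\kappa$ is a $\sigma$-finite measure, $b$ and $\sigma$ are measurable functions, $(\rho_u)$ is a measurable family of L\'evy measures, and $\tr y=y/(|y|\vee1)$. Put
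\begin{align*}
B(x,u)&=xb(u)+\int_\R\big(\tr{xy}-x\tr y\big)\,\rho_u(dy),\\
K(x,u)&=x^2\sigma^2(u)+\int_\R\tr{xy}^2\,\rho_u(dy).
\end{align*}
Then $|k|\le|B|+3K$, the function $K(\cdot,u)$ is continuous and vanishes at $0$, and
\begin{equation}\label{Ksub}
K(\theta(x-z),u)\le2K(x,u)+2K(z,u),\qquad|\theta|\le1.
\end{equation}

For a measurable $f\colon U\to\R$ we write $K(f)$ for the function $u\mapsto K(f(u),u)$, and similarly $B(f)$ and $k(f)$. By Rajput and Rosi\'nski \cite[Proposition~2.6 and Theorem~2.7]{RR}, the integral $\Lambda(f)=\int f\,d\Lambda$ exists if and only if $B(f)$ and $K(f)$ belong to $L^1(\kappa)$. We then call $f$ \emph{integrable}. The integral is linear in $f$, and
\begin{equation}\label{LK}
\E e^{i\Lambda(f)}=\exp\int_Uk(f)\,d\kappa.
\end{equation}
We will use the following consequence of \eqref{LK}.

\begin{lemma}\label{cov}
If $f$ and $h$ are integrable, then
\[
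\big|\E e^{i\Lambda(f+h)}-\E e^{i\Lambda(f)}\,\E e^{i\Lambda(h)}\big|\le4\int_U\sqrt{K(f)K(h)}\,d\kappa.
\]
\end{lemma}

\begin{proof}
We have
\[
k(x+z,u)-k(x,u)-k(z,u)=-xz\sigma^2(u)+\int_\R(e^{ixy}-1)(e^{izy}-1)\,\rho_u(dy).
\]
By $|e^{iw}-1|\le2|\tr w|$ and the Cauchy--Schwarz inequality, this is at most $4\sqrt{K(x,u)K(z,u)}$ in modulus. Now use \eqref{LK} and the fact that the exponential function is $1$-Lipschitz on the closed left half-plane.
\end{proof}

The filtration $\Fi^\Lambda=(\F_t)_{t\ge0}$ is the smallest right-continuous complete one for which $\Lambda(C)$ is $\F_t$-measurable whenever $C\subset(-\infty,t]\times V$. It is the only filtration we use. Integrals over $(-\infty,t]\times V$ are $\F_t$-measurable, and integrals over $(t,\infty)\times V$ are jointly independent of $\F_t$. The latter is clear for $(t+\epsilon,\infty)\times V$, and we may let $\epsilon\downarrow0$ because, by \eqref{LK}, $\Lambda(f\1_{C_n})\to0$ in probability when $f$ is integrable and $C_n\downarrow\emptyset$.

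As in \cite[II.4.1]{JS}, a \emph{process with independent increments} is a \ca\ adapted process $Y$ with $Y_0=0$ such that $Y_t-Y_r$ is independent of $\F_r$ for $r\le t$. Processes of finite variation are \ca\ and have finite variation on bounded intervals. Indistinguishable processes are identified, and complex processes are handled through their real and imaginary parts. Apart from It\^o's formula and martingale regularization, we need the following facts from \cite{JS}.

\begin{enumerate}[(a)]
\item\label{fa} If $X$ is a semimartingale and $T>0$, the sums $\sum_j\theta_j(X_{t_j}-X_{t_{j-1}})$, taken over all partitions of $[0,T]$ and all numbers $|\theta_j|\le1$, are bounded in probability. Indeed, $X-X_0$ is a locally square integrable martingale plus a process of finite variation (I.4.17).
\item\label{fb} A bounded semimartingale is special (I.4.24). The variation of a predictable process of finite variation is locally bounded (I.3.10).
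\item\label{fc} Let $Z$ be a local martingale and let $D$ be predictable and of finite variation, with $D_0=0$. Then $\int\Delta Z\,dD$ is a local martingale and $ZD=\int D\,dZ+\int Z_-\,dD$ (I.4.49). If $D$ is itself a local martingale, then $D=0$ (I.3.16).
\item\label{fd} A process $Y$ with independent increments is a semimartingale if and only if $t\mapsto\E e^{i\theta Y_t}$ is of finite variation for each $\theta$, and its characteristics are then deterministic (II.4.14, II.4.15). A deterministic semimartingale is of finite variation (I.4.28).
\item\label{fe} A semimartingale whose jump measure has compensator $\nu$ is special if and only if $(x^2\wedge|x|)*\nu$ is locally integrable (II.2.29).
\end{enumerate}

\section{The decomposition theorem}\label{sec-main}

Our assumptions are those of \cite[Section~3]{BR}. Let $X$ be a \ca\ process such that, for each $t\ge0$,
\begin{equation}\label{X}
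X_t=\int_{(-\infty,t]\times V}\phi(t,u)\,\Lambda(du)\qquad\text{a.s.},
\end{equation}
where $\phi\colon\R_+\times U\to\R$ is measurable and $\phi(\cdot,u)$ is \ca\ for each $u$. Without loss of generality, $\phi(t,(s,v))=0$ for $t<s$. Define the diagonal of $\phi$ by $\psi(s,v)=\phi(s\vee0,(s,v))$, and suppose that
\begin{equation}\label{drift}
\int_{(0,t]\times V}|B(\psi)|\,d\kappa<\infty,\qquad t>0.
\end{equation}

\begin{theorem}[Basse-O'Connor and Rosi\'nski]\label{main}
Let $X$ be as above.
\begin{enumerate}[\rm(i)]
\item $X$ is a semimartingale relative to $\Fi^\Lambda$ if and only if
\begin{equation}\label{dec}
X=X_0+M+A,
\end{equation}
where $M$ is a semimartingale with independent increments, $A$ is a predictable \ca\ process of finite variation, and for each $t\ge0$, almost surely,
\begin{equation}\label{MA}
M_t=\int_{(0,t]\times V}\psi\,d\Lambda,\qquad A_t=\int_{(-\infty,t]\times V}\big[\phi(t,u)-\psi(u)\big]\,\Lambda(du).
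\end{equation}
\item Suppose that $X=X_0+M'+A'$, where $M'$ is a semimartingale with independent increments relative to $\Fi^\Lambda$ and $A'$ is a predictable \ca\ process of finite variation. Then $M'=M+g$ and $A'=A-g$ for a deterministic \ca\ function $g$ of finite variation.
\item $X$ is a special semimartingale if and only if it has the decomposition in {\rm(i)} and $\E|M_t|<\infty$ for all $t>0$. Then $(M_t-\E M_t)_{t\ge0}$ is a martingale, and the canonical decomposition of $X$ is
\[
X_t=X_0+(M_t-\E M_t)+(A_t+\E M_t).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BR}, part (ii) is stated for processes $M'$ and $A'$ that are themselves of the form \eqref{X}. We do not need this restriction. Moreover, the regularity of $\phi(\cdot,(s,v))$ enters the proof only through right-continuity at the single point $t=s$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
A process with the decomposition in (i) is a semimartingale. Suppose from now on that $X$ is a semimartingale. We obtain the decomposition in five steps.

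Let $T\in\N$ be arbitrary and put $U^T=(0,T]\times V$. For $n\in\N$ set $t_j=j2^{-n}$, $0\le j\le2^nT$, and
\[
U_j=(t_{j-1},t_j]\times V,\qquad\delta_jY=Y_{t_j}-Y_{t_{j-1}}
\]
for $j\ge1$ and any process $Y$. Define $\phi_n$ on $U^T$ by $\phi_n(u)=\phi(t_j,u)$ for $u\in U_j$. By right-continuity,
\begin{equation}\label{ptw}
\phi_n\to\psi\qquad\text{pointwise on }U^T.
\end{equation}

\medskip
\emph{Step 1}: We show that
\begin{equation}\label{bound}
\sup_n\int_{U^T}K(\phi_n)\,d\kappa<\infty.
\end{equation}
By (\ref{fa}) there is an $\epsilon\in(0,1]$ such that $|\E\exp(i\sum_j\theta_j\delta_jX)|\ge e^{-1}$ for all $n$ and all $\theta=(\theta_j)$ in the cube $[-\epsilon,\epsilon]^{2^nT}$. Now $\sum_j\theta_j\delta_jX=\Lambda(h_\theta)$ with
\[
h_\theta(u)=\sum_j\theta_j\big[\phi(t_j,u)-\phi(t_{j-1},u)\big].
\]
Taking moduli in \eqref{LK} therefore gives
\begin{equation}\label{cube}
\int_U\Big[\tfrac12\sigma^2(u)h_\theta(u)^2+\int_\R\big(1-\cos(yh_\theta(u))\big)\,\rho_u(dy)\Big]\,\kappa(du)\le1.
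\end{equation}
Let $\langle\cdot\rangle$ denote the average over the cube, under which the $\theta_j$ are independent and uniformly distributed. If $u\in U_j$, then $\phi(t_{j-1},u)=0$, so the coefficient of $\theta_j$ in $h_\theta(u)$ is $\phi_n(u)$. Hence, for $u\in U^T$,
\[
\langle h_\theta(u)^2\rangle\ge\frac{\epsilon^2}{3}\,\phi_n(u)^2,\qquad
\big|\langle e^{iyh_\theta(u)}\rangle\big|\le\Big|\frac{\sin(\epsilon y\phi_n(u))}{\epsilon y\phi_n(u)}\Big|,
\]
the ratio being read as $1$ at zero. Choose $\gamma\in(0,1/6]$ such that $1-|w^{-1}\sin w|\ge\gamma\tr w^2$ for all $w$. The integrand in \eqref{cube} is nonnegative, so averaging \eqref{cube} yields $\gamma\epsilon^2\int_{U^T}K(\phi_n)\,d\kappa\le1$. This proves \eqref{bound}.

\medskip
\emph{Step 2}: By \eqref{ptw}, \eqref{bound} and Fatou's lemma, $\int_{U^T}K(\psi)\,d\kappa<\infty$ for every $T$. Together with \eqref{drift}, this shows that the integrals $M_t$ in \eqref{MA} exist. By Lemma~\ref{reg} we can choose $M$ to be a semimartingale with independent increments. Then $A:=X-X_0-M$ is a semimartingale, and it satisfies \eqref{MA} by linearity. It remains to prove that $A$ is predictable and of finite variation.

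\medskip
\emph{Step 3}: Fix a number $\theta\in[-1,1]$ and put $S=e^{i\theta A}$. Let $f$ be integrable, and let $Z$ be the \ca\ version of the bounded martingale
\[
Z_t=\E\big[e^{i\Lambda(f)}\,\big|\,\F_t\big]=e^{i\Lambda(f\1_{(-\infty,t]\times V})}\;\E e^{i\Lambda(f\1_{(t,\infty)\times V})}.
\]
We show that
\begin{equation}\label{orth}
\sum_j\E\Big|\,\E\big[\delta_jS\,\delta_jZ\,\big|\,\F_{t_{j-1}}\big]\Big|\to0\qquad\text{as }n\to\infty.
\end{equation}
Put $q_n=\theta(\phi_n-\psi)$, $\xi_j=\Lambda(q_n\1_{U_j})$ and $\zeta_j=\Lambda(f\1_{U_j})$. Splitting at time $t_{j-1}$ the integrals that define $A_{t_j}$ and $Z_{t_j}$, we get
\[
S_{t_j}=\alpha_je^{i\xi_j},\qquad\delta_jZ=\beta_j\big(e^{i\zeta_j}-\E e^{i\zeta_j}\big),
\]
where $\alpha_j$ and $\beta_j$ are $\F_{t_{j-1}}$-measurable and of modulus at most $1$. The pair $(\xi_j,\zeta_j)$ is independent of $\F_{t_{j-1}}$, so
\[
\E\big[\delta_jS\,\delta_jZ\,\big|\,\F_{t_{j-1}}\big]=\E\big[S_{t_j}\,\delta_jZ\,\big|\,\F_{t_{j-1}}\big]
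=\alpha_j\beta_j\big(\E e^{i(\xi_j+\zeta_j)}-\E e^{i\xi_j}\,\E e^{i\zeta_j}\big).
\]
By Lemma~\ref{cov}, the sum in \eqref{orth} is at most
\[
4\int_{U^T}\sqrt{K(q_n)}\,\sqrt{K(f)}\,d\kappa.
\]
The functions $\sqrt{K(q_n)}$ are bounded in $L^2(U^T,\kappa)$ by \eqref{Ksub} and Steps 1--2, and they tend to $0$ pointwise by \eqref{ptw}. Hence they tend to $0$ weakly in $L^2(U^T,\kappa)$. Since $\sqrt{K(f)}\in L^2(\kappa)$, \eqref{orth} follows.

\medskip
\emph{Step 4}: By It\^o's formula $S$ is a semimartingale, and it is bounded. By (\ref{fb}) it has a canonical decomposition $S=1+N+D$, where $N$ is a local martingale and $D$ is predictable and of finite variation. We show that $N=0$.

Let $\tau\le T$ be a stopping time such that the variation of $D$ on $[0,\tau]$ is bounded by a constant. Then the stopped process $N^\tau$ is a bounded martingale. Put
\[
R_n=\sum_j\1_{\{t_{j-1}<\tau\}}\,\delta_jS\,\delta_jZ.
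\]
Since $\{t_{j-1}<\tau\}\in\F_{t_{j-1}}$, \eqref{orth} gives $\E R_n\to0$. For $t\in(t_{j-1},t_j]$ write $\underline t=t_{j-1}$ and $\overline t=t_j$, and let $\underline0=\overline0=0$. Then
\[
R_n=\sum_j\delta_jN^\tau\,\delta_jZ+\int_{(0,\tau]}(Z_{\overline t}-Z_{\underline t})\,dD_t+(S_{\overline\tau}-S_\tau)(Z_{\overline\tau}-Z_{\underline\tau}).
\]
The first term has mean $\E[N_\tau Z_T]=\E[N_\tau e^{i\Lambda(f)}]$ for every $n$, by the orthogonality of martingale increments. The second converges boundedly to $\int_{(0,\tau]}\Delta Z\,dD$. This limit has mean zero, because $\int\Delta Z\,dD$ is a local martingale by (\ref{fc}) and is bounded on $[0,\tau]$. The third converges boundedly to $0$, since $S$ is right-continuous. Consequently
\[
\E\big[N_\tau e^{i\Lambda(f)}\big]=0\qquad\text{for every integrable }f.
\]
Let $f$ run through the linear combinations of $\1_{C_1},\dots,\1_{C_p}$, where $C_1,\dots,C_p\in\mathscr S$. Uniqueness of Fourier transforms gives $\E[N_\tau\,|\,\Lambda(C_1),\dots,\Lambda(C_p)]=0$. As $N_\tau$ is measurable with respect to the completion of $\sigma(\Lambda)$, a monotone class argument yields $N_\tau=0$ a.s., and so $N^\tau=0$. By (\ref{fb}) we can let $\tau$ increase to $T$ through a localizing sequence. Since $T$ is arbitrary, $N=0$.

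\medskip
\emph{Step 5}: By Step 4, $e^{iA/m}$ is predictable and of finite variation for every $m\in\N$. Hence $A=\lim_mm\sin(A/m)$ is predictable. Given a path of $A$ and $T>0$, choose $m\ge\sup_{t\le T}|A_t|$. Then
\[
|A_t-A_r|\le2m\,\big|e^{iA_t/m}-e^{iA_r/m}\big|,\qquad r,t\le T,
\]
so the path has finite variation on $[0,T]$. This proves (i).

\medskip
\emph{Uniqueness}: The process $G=M'-M=A-A'$ is predictable and of finite variation, and $G_0=0$. Fix $T>0$ and put $\chi_t=\E e^{i\theta M_t}$ and $\chi'_t=\E e^{i\theta M'_t}$. For all $\theta$ in a neighborhood of $0$ we have $\chi_T\chi'_T\ne0$; fix such a $\theta$. The functions $\chi$ and $\chi'$ have nonincreasing moduli, and they are of finite variation by (\ref{fd}). Thus, on $[0,T]$,
\[
L=e^{i\theta M}/\chi\qquad\text{and}\qquad L'=e^{i\theta M'}/\chi'
\]
are martingales, and $H=L'/L=e^{i\theta G}\chi/\chi'$ is predictable and of finite variation, with $H_0=1$. By (\ref{fc}),
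\[
\int L_-\,dH=L'-L-\int(H-1)\,dL.
\]
The left side is predictable and of finite variation, and the right side is a local martingale, so both vanish. Since $|L_-|\ge1$, we get $H=1$. Hence, for $t\le T$, the variable $e^{i\theta G_t}$ is a.s.\ constant for every $\theta$ near $0$, and therefore $G_t$ is a.s.\ constant. Being \ca, $G$ is indistinguishable from a deterministic function $g$. This proves (ii).

\medskip
\emph{The special case}: Since $A$ is predictable and of finite variation, $X$ is special if and only if $M$ is.

Suppose that $M$ is special. Its characteristics are deterministic by (\ref{fd}), so (\ref{fe}) shows that
\[
\E\sum_{r\le t}|\Delta M_r|\1_{\{|\Delta M_r|>1\}}=\big(|x|\1_{\{|x|>1\}}\big)*\nu_t<\infty.
\]
After these jumps are removed from $M$, what remains is a deterministic function plus a locally square integrable martingale whose predictable quadratic variation, the modified second characteristic, is deterministic. Hence $\E|M_t|<\infty$.

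Conversely, suppose that $\E|M_t|<\infty$ for all $t$. By the independence of increments, $M_t-\E M_t$ is a martingale, so it has a \ca\ modification. Subtracting this modification from $M$ shows that $t\mapsto\E M_t$ is \ca\ and a semimartingale. By (\ref{fd}) it is of finite variation. Thus $X$ is special, with the canonical decomposition stated in (iii).
\end{proof}

\begin{remark}
It is pointed out in \cite[Remark~3.5]{BR} that the discrete-time approximations used for Gaussian semimartingales do not seem effective in the present setting, for lack of integrability. The proof above does work along partitions, but it only takes conditional expectations of bounded variables. Stopping, which would destroy independence, is introduced in Step~4, after independence has been used to establish \eqref{orth}.
\end{remark}

\appendix
\section{A regularization lemma}\label{app}

The following fact is standard. We include the classical martingale argument (compare Kallenberg \cite[Theorem~15.1]{Kallenberg}) because fixed discontinuities are allowed here.

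\begin{lemma}\label{reg}
If $f\1_{(0,t]\times V}$ is integrable for each $t>0$, then $Y_t=\Lambda(f\1_{(0,t]\times V})$ has a modification which is a semimartingale with independent increments.
\end{lemma}

\begin{proof}
By \eqref{LK},
\[
\chi_t(\theta):=\E e^{i\theta Y_t}=\exp\int_{(0,t]\times V}k(\theta f)\,d\kappa.
\]
As a function of $t$, this is \ca, of finite variation, and bounded away from zero on bounded intervals. By Section~\ref{prelim}, $Y$ is adapted and right-continuous in probability, and its increments after time $r$ are independent of $\F_r$. In view of (\ref{fd}), it suffices to find a \ca\ modification.

For each $\theta$, the process $e^{i\theta Y_t}/\chi_t(\theta)$ is a martingale. Hence, almost surely, $e^{i\theta Y_{r_m}}$ converges for every bounded monotone sequence $(r_m)$ of nonnegative rationals. This property is expressed through countably many upcrossing numbers, so it is jointly measurable in $(\omega,\theta)$. By Fubini's theorem, for almost every $\omega$ it holds for almost every $\theta$. For such an $\omega$ and any such sequence,
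\[
\int_0^1e^{i\theta(Y_{r_l}-Y_{r_m})}\,d\theta\to1\qquad\text{as }l,m\to\infty,
\]
which forces $Y_{r_l}-Y_{r_m}\to0$. Thus $Y$ has finite one-sided limits along the rationals. Its right-hand limits form a \ca\ process, which is a modification of $Y$ by right-continuity in probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Basse} Basse, A. (2009). Spectral representation of Gaussian semimartingales. \emph{J. Theoret. Probab.} 22, 811--826.

\bibitem{BP} Basse, A. and J. Pedersen (2009). L\'evy driven moving averages and semimartingales. \emph{Stochastic Process. Appl.} 119, 2970--2991.

\bibitem{BR0} Basse-O'Connor, A. and J. Rosi\'nski (2012). Structure of infinitely divisible semimartingales. arXiv:1209.1644.

\bibitem{BR-IN} Basse-O'Connor, A. and J. Rosi\'nski (2013). On the uniform convergence of random series in Skorohod space and representations of c\`adl\`ag infinitely divisible processes. \emph{Ann. Probab.} 41, 4317--4341.

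\bibitem{BR} Basse-O'Connor, A. and J. Rosi\'nski (2016). On infinitely divisible semimartingales. \emph{Probab. Theory Related Fields} 164, 133--163. arXiv:1404.7598.

\bibitem{CJMS} Coquet, F., A. Jakubowski, J. M\'emin and L. S{\l}omi\'nski (2006). Natural decomposition of processes and weak Dirichlet processes. In \emph{S\'eminaire de Probabilit\'es XXXIX}, Lecture Notes in Math. 1874, 81--116. Springer. arXiv:math/0403461.

\bibitem{ER} Errami, M. and F. Russo (2003). $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes. \emph{Stochastic Process. Appl.} 104, 259--299.

\bibitem{GR} Graversen, S. E. and M. Rao (1985). Quadratic variation and energy. \emph{Nagoya Math. J.} 100, 163--180.

\bibitem{JS} Jacod, J. and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes} (2nd ed.). Springer.

\bibitem{Kallenberg} Kallenberg, O. (2002). \emph{Foundations of Modern Probability} (2nd ed.). Springer.

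\bibitem{Knight} Knight, F. B. (1992). \emph{Foundations of the Prediction Process}. Oxford University Press.

\bibitem{RR} Rajput, B. S. and J. Rosi\'nski (1989). Spectral representations of infinitely divisible processes. \emph{Probab. Theory Related Fields} 82, 451--487.

\bibitem{Stricker} Stricker, C. (1983). Semimartingales gaussiennes---application au probl\`eme de l'innovation. \emph{Z. Wahrsch. Verw. Gebiete} 64, 303--312.

\end{thebibliography}

\end{document}
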